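\documentclass{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\newtheorem*{thmc}{Theorem C}
\newtheorem*{thmd}{Theorem D}

\numberwithin{equation}{section}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\lct}{lct}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Fut}{Fut}
\DeclareMathOperator{\Mab}{Mab}
\DeclareMathOperator{\mult}{mult}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fz}{\mathfrak{z}}

\begin{document}

\title[Equivariant cscK models]{Canonical K\"ahler metrics on compactifications
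of symmetric spaces, and application to equivariant birational models}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove that every complex symmetric space, and in particular every connected
reductive group, has an equivariant $\Q$-Fano compactification with a
K\"ahler-Einstein metric, and a smooth equivariant compactification with a
constant scalar curvature K\"ahler (cscK) metric. We deduce that every variety
with a generically free action of a connected reductive group is equivariantly
birational to a projective cscK manifold. The same holds when the general orbit
is a symmetric space, and for all actions of finite groups.
\end{abstract}

\maketitle

\section*{Introduction}

Varieties with a large reductive group of automorphisms are the main class on
which the existence of constant scalar curvature K\"ahler (cscK) metrics can be
studied explicitly. After the toric case and the case of group
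compactifications \cite{AK05,LZZ18}, Delcroix expressed the Mabuchi functional
of a horosymmetric variety in terms of its moment polytope \cite{Del20a}. He
then translated K-stability of all spherical varieties into convex geometry
\cite{Del20b,Del23}. These results test a given compactification of a
homogeneous space. They do not say whether any compactification passes the
test. For a torus one may take a projective space. For a group such as $E_8$
there is no evident candidate, and a semisimple group has only finitely many
K\"ahler-Einstein $\Q$-Fano compactifications \cite{LL20}.

This is the homogeneous case of a more general problem. Sj\"ostr\"om Dyrefelt
recently proved that every projective variety is birational to a cscK manifold
\cite{SD26}. When a reductive group $G$ acts on the variety, one would like to
keep the action, as one can in the resolution of singularities. There is then
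much less freedom, since no point of a general orbit may be blown up, and the
Futaki invariant has to vanish.

We solve this problem for generically free actions, and for actions whose
general orbit is symmetric. All varieties are complex and irreducible. A
\emph{$G$-model} of a $G$-variety $X$ is a smooth projective $G$-variety which
is $G$-equivariantly birational to $X$. A subgroup $H$ of a connected reductive
group $G$ is \emph{symmetric} if it contains $(G^{\sigma})^0$ with finite index,
for some involution $\sigma$ of $G$.

\begin{thma}
Let a connected reductive group $G$ act on a variety $X$. Assume that the
stabilizers of the points of a dense open subset are trivial, or are all
conjugate to one symmetric subgroup. Then $X$ has a $G$-model which carries a
cscK metric, invariant under a maximal compact subgroup of $G$.
\end{thma}

Some assumption on the stabilizers is needed. The complement of the zero
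section in $\mathcal{O}_{\PP^1}(k)$, $k\geq 2$, is homogeneous under
$\mathrm{SL}_2$. Its only $\mathrm{SL}_2$-model is the Hirzebruch surface
$\mathbb{F}_k$, which has no cscK metric.

The core of the proof is the homogeneous case, where we obtain more.

\begin{thmb}
Every complex symmetric space $G/H$ has a $G$-equivariant $\Q$-Fano
compactification which is K-polystable, hence K\"ahler-Einstein.
\end{thmb}

\begin{thmc}
Every complex symmetric space $G/H$ has a smooth projective $G$-equivariant
compactification $Y$, with an ample line bundle $L$ such that $c_1(L)$ contains
a cscK metric.
\end{thmc}

In particular, both statements apply to biequivariant compactifications of any
connected reductive group. The barycenter criterion of \cite{Del20b} involves
integrals of polynomials of large degree, up to $240$ for the exceptional types
and unbounded for the classical ones. We do not compute these integrals. We
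compare the finitely many simplices attached to the edges of a Weyl chamber, and
show that one of largest volume is stable as soon as its normal vector is short
enough. This length condition fails for just two edges, one in type $E_7$ and
one in type $E_8$, which are treated separately.

The directions transverse to the orbits are governed by a finite group.

\begin{thmd}
Let a finite group $\Gamma$ act on a smooth projective variety $Z_0$ of
dimension at least two. There is a sequence of blow-ups $Z\to Z_0$ along smooth
invariant centers, and an invariant ample class $L$ on $Z$, such that $(Z,L)$ is
uniformly K-stable and $c_1(L)$ contains a unique cscK metric. This metric is
$\Gamma$-invariant.
\end{thmd}

For trivial $\Gamma$, the existence of a cscK model is the theorem of
\cite{SD26}. The idea of fibering over a curve and using classes with small
fibers is not ours, compare \cite{Fin04,Hat22,SD26}. The new difficulty is that
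an invariant pencil is in general far from being a Lefschetz pencil. In
dimension $n$, its member through a point with stabilizer $(\Z/m)^n$ has log
canonical threshold at most $n/m$. We use a pencil with two highly multiple
fibers, and a stability criterion derived from the Hodge index theorem.

Let us indicate the other earlier works that we rely on or extend. Individual
K\"ahler-Einstein compactifications of symmetric spaces were known, notably
Hermitian symmetric spaces and examples of small rank \cite{Del20b,LTZ20}. In
rank two, the existence of a stable edge appears in the work of Biquard and
Delcroix on Ricci flat metrics \cite{BD19}. Nghiem studied K-stable valuations
of affine spherical varieties \cite{Ngh24}, and the volume that we maximize is
the function minimized in Sasakian geometry \cite{MSY08}. We pass from singular
to smooth varieties by a theorem of Boucksom, Jonsson and Trusiani
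\cite{BJT24}, and from connected to finite groups by refining an argument of
Chernousov, Gille and Reichstein \cite{CGR06}.

We leave open the case of other reductive stabilizers. Note also that the
K\"ahler class in Theorem~A is rational if $G$ is semisimple, but may be
irrational in general.

Section~\ref{sec_symmetric} collects the facts on symmetric spaces that we need,
and Theorem~B is proved in Section~\ref{sec_KE}. Section~\ref{sec_resolution}
deals with resolutions of singularities and contains the proof of Theorem~C.
Theorem~D is proved in Section~\ref{sec_finite}, which is independent of the
previous ones. These results are combined in Section~\ref{sec_actions} to give
Theorem~A.

\section{Symmetric spaces and their Fano compactifications}
\label{sec_symmetric}

This section fixes the notation and recalls the barycenter criterion. Our
references are \cite{Vus90}, \cite[\S26]{Tim11} and \cite{Del20a}.

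\subsection{Combinatorial data}

Let $G/H$ be a symmetric space, $T_s$ a maximal torus among those on which
$\sigma$ acts by inversion, and $\fa$ the real span of the cocharacters of
$T_s$. The non-zero restrictions to $T_s$ of the roots of $G$ form a possibly
non-reduced root system $R\subset\fa^*$, with multiplicities $m_{\alpha}$ which
are invariant under its Weyl group. (The restricted roots of \cite{Del20a} are
the elements of $2R$.) Fix positive roots $R^+$, and let $C\subset\fa^*$ and
$\fa^+\subset\fa$ be the closed dominant chambers. Let $Q^{\vee}$ be the coroot
lattice, $w_0$ the longest element of the Weyl group, and $\iota=-w_0$. Set
\[
\kappa=\sum_{\alpha\in R^+}m_{\alpha}\alpha,\qquad
P(\lambda)=\prod_{\alpha\in R^+}\lambda(\alpha^{\vee})^{m_{\alpha}}.
\]

We have $\C[G/H]=\bigoplus_{\lambda\in M\cap C}V_{\lambda}$, where $V_{\lambda}$
is the simple module of highest weight $\lambda$, and the spherical lattice $M$
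satisfies $2R\subset M$ and $\langle M,Q^{\vee}\rangle\subset2\Z$. It follows
that
\begin{equation}
\label{eq_lattice}
\tfrac12Q^{\vee}\subset N:=\mathrm{Hom}(M,\Z),\qquad
\lambda+\iota\lambda\in2\Z R\quad\text{for all }\lambda\in M.
\end{equation}

The group $\Aut_G(G/H)=N_G(H)/H$ is diagonalizable, and its Lie algebra is the
image of the center of $\mathfrak{g}$. Each of its elements acts on the
$V_{\lambda}$ by scalars, given by a character of $M$ which is trivial on $2R$.

The involution $\sigma$ acts on $\C[G/(G^{\sigma})^0]$ and sends $V_{\lambda}$ to
$V_{\iota\lambda}$. By \eqref{eq_lattice} it preserves $\C[G/H]$. We thus get an
involution $\sigma$ of $G/H$, and conjugation by this involution inverts the
elements of $\Aut_G(G/H)$.

\subsection{The barycenter criterion}

The $G$-invariant prime divisors over $G/H$ correspond to the primitive vectors
$v\in N\cap\fa^+$. Along the divisor $D_v$, the non-zero elements of
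$V_{\lambda}$ have a pole of order $\lambda(v)$, and the invariant volume form
(defined up to sign) has a pole of order $1+\kappa(v)$.

Let $v_1,\ldots,v_k$ be such vectors. Assume that
\[
\Delta=\{\lambda\in C;\ \lambda(v_j)\leq1+\kappa(v_j)\text{ for all }j\}
\]
is bounded, and that each $v_j$ defines a facet. Then
\[
X_{\Delta}=\mathrm{Proj}\bigoplus_{l\geq0}\ \bigoplus_{\lambda\in M\cap l\Delta}V_{\lambda}
\]
is a normal compactification of $G/H$, on which $\Aut_G(G/H)$ acts. The divisor
$\sum_j(1+\kappa(v_j))D_{v_j}$ is ample and $\Q$-linearly equivalent to
$-K_{X_{\Delta}}$. As $\Q$-Gorenstein spherical varieties are klt \cite{Pas17},
$X_{\Delta}$ is $\Q$-Fano. If $\iota\Delta=\Delta$, then $\sigma$ extends to
$X_{\Delta}$.

\begin{thm}
\label{thm_criterion}
Let $\mathrm{bar}(\Delta)$ be the barycenter of $\Delta$ for the measure
$P\,d\lambda$. If $\mathrm{bar}(\Delta)-\kappa$ lies in the relative interior of
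the cone generated by $R^+$, then $X_{\Delta}$ is K-polystable and
K\"ahler-Einstein.
\end{thm}

Indeed, the condition characterizes equivariant K-polystability
\cite[Theorem~A]{Del20b}. This implies K-polystability \cite{Zhu21}, hence the
existence of a K\"ahler-Einstein metric \cite{Li22b,LXZ22}.

\section{K\"ahler-Einstein compactifications}
\label{sec_KE}

We now look for a polytope satisfying the criterion. Except in the proof of
Theorem~B, we assume in this section that $R$ is irreducible and spans $\fa^*$.
We set $r=\dim\fa$ and $n=r+\sum_{R^+}m_{\alpha}$, so that $P\,d\lambda$ is
homogeneous of degree $n$.

\subsection{Statement}

For $u\in\fa^+\setminus\{0\}$, let $\E_u$ be the expectation for the probability
measure on $C$ proportional to $e^{-\lambda(u)}P\,d\lambda$. Set
\[
b_u=\frac{\kappa(u)}{n}\E_u[\lambda],\qquad
\varrho(u)=\Big(\int_{C\cap\{\lambda(u)\leq\kappa(u)\}}P\,d\lambda\Big)^{1/n},\qquad
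\tau(u)=\frac{n}{n+1}\Big(1+\frac{2}{\kappa(u)}\Big).
\]
Both $b_u$ and $\varrho(u)$ depend only on the ray of $u$. By homogeneity, $b_u$
is the barycenter of $C\cap\{\lambda(u)=\kappa(u)\}$ for the weight $P$, and
$\tau(u)b_u$ is the barycenter of $C\cap\{\lambda(u)\leq2+\kappa(u)\}$.

Say that a non-zero $\iota$-invariant vector $u\in Q^{\vee}\cap\fa^+$ is
\emph{stable} if
\[
\tau(u)\,b_u(w)>\kappa(w)\qquad\text{for all }w\in\fa^+\setminus\{0\}.
\]

\begin{prop}
\label{prop_stable}
There exists a stable vector.
\end{prop}

\begin{proof}[Proof of Theorem~B]
Decompose $\fa=\fa_0\oplus\bigoplus_i\fa_i$, where $\fa_0$ is the common kernel
of the roots and the $\fa_i$ correspond to the irreducible factors of $R$. Let
$u_i\in\fa_i$ be stable, and let $v_i$ be the primitive vector of $N$ on its
ray. By \eqref{eq_lattice}, $u_i/2$ is a positive multiple of $v_i$. Hence the
barycenter of the simplex defined by $v_i$ in $\fa_i^*$ is $\tau_ib_{u_i}$ for
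some $\tau_i\geq\tau(u_i)$.

Let $(e_j)$ be a basis of $N\cap\fa_0$, and let $\Delta$ be defined by the $v_i$
and the $\pm e_j$. It is the product of the above simplices and of a
parallelotope centered at the origin, and $P\,d\lambda$ is a product measure.
Thus Theorem~\ref{thm_criterion} applies. We note for later use that
$\iota\Delta=\Delta$.
\end{proof}

\subsection{Comparison of volumes}

The $\iota$-invariant vectors of $\fa^+$ form a simplicial cone. Let
$\mathcal{U}$ be the set of primitive generators in $Q^{\vee}$ of its edges, and
let $u_*$ maximize $\varrho$ on $\mathcal{U}$.

\begin{lem}
\label{lem_volume}
Let $u\in Q^{\vee}\cap\fa^+$ be non-zero and $\iota$-invariant. If
$\tau(u)\varrho(u)>\varrho(u_*)$, then $u$ is stable. In particular, $u_*$ is
stable if $\kappa(u_*)/2<n$.
\end{lem}

\begin{proof}
Let $w\in\fa^+\setminus\{0\}$. Integrating along rays, we see that
$\varrho(w)^n/\varrho(u)^n$ is the average of $(\lambda(w)/\kappa(w))^{-n}$ over
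$C\cap\{\lambda(u)=\kappa(u)\}$, for the weight $P$. By Jensen's inequality,
\[
\frac{b_u(w)}{\kappa(w)}\geq\frac{\varrho(u)}{\varrho(w)}.
\]
Hence the linear form $\tau(u)b_u-\kappa$ is positive on $\mathcal{U}$. It is
$\iota$-invariant, and $w+\iota w$ is a non-zero non-negative combination of
elements of $\mathcal{U}$. So it is positive on all of $\fa^+\setminus\{0\}$.
Finally, $\tau(u_*)>1$ if and only if $\kappa(u_*)/2<n$.
\end{proof}

We number simple roots as in Bourbaki, and write $\varpi_i$ for the fundamental
coweights. From the classification of symmetric spaces \cite[Chapter~X]{Hel78}
we use only one fact: in types $G_2$, $E_7$ and $E_8$, all roots have the same
multiplicity, equal to $1$ or $2$. When the multiplicity is constant we denote
it by $m$.

\begin{lem}
\label{lem_list}
We have $\kappa(u)/2<n$ for all $u\in\mathcal{U}$, except for $u=2\varpi_5$ in
type $E_7$ and $u=\varpi_4$ in type $E_8$.
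\end{lem}

\begin{proof}
In type $A_r$, the edges are spanned by the vectors
$u=\varpi_k+\varpi_{r+1-k}\in Q^{\vee}$, and
$\kappa(u)/2=mk(r+1-k)\leq mr(r+1)/2<n$.

In types $B_r$, $C_r$, $BC_r$ and $D_r$, let $m_1$, $m_2$, $m_3$ be the possibly
zero multiplicities of $e_i\pm e_j$, $e_i$, $2e_i$. Then
$n=r+r(m_1(r-1)+m_2+m_3)$. Each edge contains a vector $u'$ with coordinates in
$\{0,\pm1\}$, and $\kappa(u')\leq r(m_1(r-1)+m_2+2m_3)$. If $m_3>0$ then
$u'\in Q^{\vee}$, and if $m_3=0$ then $2u'\in Q^{\vee}$. The claim follows in
both cases.

In type $F_4$, let $m_l$ and $m_s$ be the multiplicities of the long and short
roots. Then $n=4+12m_l+12m_s$, and the values of $\kappa/2$ on $\mathcal{U}$ are
\[
5m_l+3m_s,\quad9m_l+6m_s,\quad12m_l+9m_s,\quad6m_l+5m_s.
\]

In the remaining types, $\kappa(u)/2$ is $m$ times the height of $u$, and we
conclude with the following table.
\[
\begin{array}{c|c|l}
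& n & \text{heights of the elements of }\mathcal{U}\\ \hline
G_2 & 2+6m & 3,\ 5\\
E_6 & 6+36m & 11,\ 16,\ 21,\ 30\\
E_7 & 7+63m & 17,\ 49,\ 33,\ 48,\ 75,\ 26,\ 27\\
E_8 & 8+120m & 46,\ 68,\ 91,\ 135,\ 110,\ 84,\ 57,\ 29
\end{array}
\]
\end{proof}

\subsection{The two exceptional edges}

We assume from now on that $u_*$ is proportional to $\varpi_o$, with $o=5$ in
type $E_7$ or $o=4$ in type $E_8$. For $w\in\fa$, write
$w=\sum w_i\alpha_i^{\vee}$. Write $\E=\E_{\varpi_o}$ and
$t_i=\lambda(\alpha_i^{\vee})$. For a set $I$ of nodes of the Dynkin diagram, put
\[
\theta_i=\frac{(\varpi_o)_i\,\E[t_i]}{n},\qquad\theta_I=\sum_{i\in I}\theta_i.
\]
Since $\E[\lambda(\varpi_o)]=n$, the $\theta_i$ sum to one.

\begin{lem}
\label{lem_loglog}
For $w\in\fa^+\setminus\{0\}$, we have
\[
\frac{\varrho(\varpi_o)}{\varrho(w)}\leq\frac{\kappa(\varpi_o)}{\kappa(w)}
\prod_i\Big(\frac{w_i}{(\varpi_o)_i}\Big)^{\theta_i}.
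\]
\end{lem}

\begin{proof}
Let $\mathcal{Z}(w)=\int_Ce^{-\lambda(w)}P\,d\lambda=n!\,(\varrho(w)/\kappa(w))^n$.
The chamber $C$ is the orthant $\{t_i\geq0\}$, and $P$ is a polynomial in the
$t_i$ with non-negative coefficients. Thus $\mathcal{Z}$ is a polynomial in the
$1/w_i$ with non-negative coefficients, and $\ln\mathcal{Z}$ is a convex function
of $(\ln w_i)_i$. Its gradient at $\varpi_o$ is $(-n\theta_i)_i$. The lemma says
that this function lies above its tangent hyperplane.
\end{proof}

Call \emph{arm} a connected component of the Dynkin diagram with $o$ removed.

\begin{lem}
\label{lem_arm}
Let $I$ be an arm of type $A_k$, attached to $o$ by an end node. Then
\[
\theta_I\leq\frac{a}{m+1}\,\theta_o,\qquad\text{where}\quad
a=k+\frac{mk(k+1)}{2}+\frac{mk}{k+1}.
\]
\end{lem}

\begin{proof}
Write $\lambda=\lambda'+y$, where $y$ is in the span of the simple roots of $I$
and $\lambda'$ is orthogonal to it. Use the standard coordinates
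$y_0\leq\cdots\leq y_k$, with sum zero, whose successive differences are the
$t_i$ for $i\in I$, starting from the node adjacent to $o$. Put $p=-y_0$, $y=pz$
and $\beta=\lambda'(\alpha_o^{\vee})$. Then $t_o=\beta-p$. Along $I$, the ratios
$(\varpi_o)_i/(\varpi_o)_o$ are $k/(k+1),\ldots,1/(k+1)$. This gives
$\sum_{i\in I}(\varpi_o)_it_i=(\varpi_o)_o\,p$, hence
\[
\theta_I/\theta_o=\E[p]/\E[\beta-p].
\]

Fix $\lambda'$ and $z$. Then $p$ ranges over $[0,\beta]$ and $\lambda(\varpi_o)$
is constant, so the conditional density of $p$ is proportional to $p^{k-1}P$.
The positive roots of $A_k$ contribute a multiple of $p^{mk(k+1)/2}$ to $P$. The
other positive roots are permuted by the Weyl group of $A_k$. Each orbit
contributes a factor $\prod_j(\beta'+pc_j)^m$ with $\beta'>0$ and $\sum c_j=0$.
Such a factor is log-concave with zero derivative at $p=0$, so it is
non-increasing.

The orbit of $\alpha_o$ contributes $(\beta-p)^m\prod_{j=1}^k(\beta+pz_j)^m$,
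where $\sum_{j\geq1}z_j=1$. By concavity,
\[
p\frac{d}{dp}\ln\prod_{j=1}^k(\beta+pz_j)=\sum_{j=1}^k\frac{pz_j}{\beta+pz_j}
\leq\frac{p}{\beta+p/k}\leq\frac{k}{k+1}.
\]
The conditional density is therefore the product of $p^{a-1}(\beta-p)^m$ and of a
non-increasing function. Its mean is at most that of the beta distribution,
which is $a\beta/(a+m+1)$. Averaging over $\lambda'$ and $z$ gives
$(m+1)\E[p]\leq a\,\E[\beta-p]$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop_stable}]
By Lemmas~\ref{lem_volume} and~\ref{lem_list}, only the two exceptional cases
remain. The coweights of $o$ and of its neighbors have the following
coordinates.
\[
\begin{array}{ll}
E_7: & \varpi_5=(3,\frac92,6,9,\frac{15}2,5,\frac52),\\
& \varpi_6=(2,3,4,6,5,4,2),\quad\varpi_4=(4,6,8,12,9,6,3),\\[3pt]
E_8: & \varpi_4=(10,15,20,30,24,18,12,6),\quad\varpi_2=(5,8,10,15,12,9,6,3),\\
& \varpi_3=(7,10,14,20,16,12,8,4),\quad\varpi_5=(8,12,16,24,20,15,10,5).
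\end{array}
\]
Let $w$ be the coweight of a neighbor of $o$, and let $I$ be the arm containing
this neighbor. Then $w\in Q^{\vee}$, and $\iota$ is the identity. The ratio
$w_i/(\varpi_o)_i$ takes one value on $I$ and another one off $I$. So
Lemma~\ref{lem_loglog} reads $\varrho(u_*)/\varrho(w)\leq\phi\,\psi^{\theta_I}$,
with $\phi$ and $\psi$ as in the table below.

Suppose that none of these $w$ is stable. By Lemma~\ref{lem_volume},
\[
\theta_I\geq\ln(\tau(w)/\phi)/\ln\psi.
\]
In each row $\tau(w)$ is larger for $m=1$ than for $m=2$, and the last column is
the resulting bound, rounded down.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c|c|c|c|c|c}
& w & I & \phi & \psi & \tau(w),\ m=1 & \tau(w),\ m=2 & \theta_I>\\ \hline
E_7 & \varpi_6 & \{6,7\} & \frac{25}{26} & \frac65 &
 \frac{70}{71}\cdot\frac{27}{26} & \frac{133}{134}\cdot\frac{53}{52} & 0.278\\
& \varpi_4 & \{1,2,3,4\} & \frac{15}{16} & \frac{10}9 &
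 \frac{70}{71}\cdot\frac{49}{48} & \frac{133}{134}\cdot\frac{97}{96} & 0.639\\ \hline
E_8 & \varpi_2 & \{2\} & \frac{135}{136} & \frac{16}{15} &
 \frac{128}{129}\cdot\frac{69}{68} & \frac{248}{249}\cdot\frac{137}{136} & 0.165\\
& \varpi_3 & \{1,3\} & \frac{90}{91} & \frac{21}{20} &
 \frac{128}{129}\cdot\frac{92}{91} & \frac{248}{249}\cdot\frac{183}{182} & 0.256\\
& \varpi_5 & \{5,6,7,8\} & \frac{54}{55} & \frac{25}{24} &
 \frac{128}{129}\cdot\frac{111}{110} & \frac{248}{249}\cdot\frac{221}{220} & 0.461
\end{array}
\]
For $m\leq2$, the constant $a/(m+1)$ of Lemma~\ref{lem_arm} is at most $4/3$ if
$k=1$, and at most $28/9$ if $k=2$. In type $E_7$, the table gives
$\theta_o<0.083$, hence $\theta_{\{6,7\}}<0.259$. In type $E_8$, it gives
$\theta_o<0.118$, hence $\theta_{\{2\}}<0.158$. Both bounds contradict the table.
\end{proof}

\section{Resolutions of singularities}
\label{sec_resolution}

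We gather here the tools that turn a stable singular variety into a cscK
manifold, and apply them to the compactifications of Theorem~B.

\subsection{Extremal metrics on resolutions}

A projective resolution $\pi:\tilde X\to X$ is \emph{of Fano type} if there is an
effective $\Q$-divisor $B$ such that $(\tilde X,B)$ is klt and
$-(K_{\tilde X}+B)$ is $\pi$-ample. By a \emph{maximal torus} of $X$ we mean a
maximal compact torus $T$ in the linear part of $\Aut^0(X)$. The Mabuchi
functional of a $T$-invariant K\"ahler form is \emph{$T$-coercive} if it is
$T_{\C}$-invariant and if, for some $\epsilon,c>0$ and all $T$-invariant
potentials $\varphi$,
\[
\Mab(\varphi)\geq\epsilon\inf_{g\in T_{\C}}J(g\cdot\varphi)-c.
\]

\begin{thm}[\cite{BJT24}]
\label{thm_BJT}
Let $X$ be a klt projective variety, $T$ a maximal torus of $X$, and $\omega_0$ a
$T$-invariant K\"ahler form whose Mabuchi functional is $T$-coercive. Let
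$\pi:\tilde X\to X$ be a $T$-equivariant resolution of Fano type. Let $\omega_j$
be $T$-invariant K\"ahler forms on $\tilde X$ converging smoothly to
$\pi^*\omega_0$, with $\omega_j\geq(1-o(1))\pi^*\omega_0$. Then $[\omega_j]$
contains an extremal metric for $j$ large.
\end{thm}

More precisely, the main theorem of \cite{BJT24} gives the coercivity of the
relative Mabuchi functional of $\omega_j$. The torus $T$ is still maximal for
$\tilde X$, since $\Aut^0(\tilde X)\subset\Aut^0(X)$ by Blanchard's lemma. The
extremal metric is then provided by \cite{CC21,He19}.

The theorem applies in particular to the classes $\pi^*[\omega_0]+\epsilon A$,
with $A$ ample and $\epsilon>0$ small. We will use the \emph{functorial
resolution} \cite[Chapter~3]{Kol07}. It is a sequence of blow-ups with centers
over the singular locus, it commutes with \'etale morphisms, and all algebraic
group actions lift to it.

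\begin{lem}
\label{lem_futaki}
Let a connected reductive group $G$ act on a projective manifold, and let
$\Omega$ be a K\"ahler class containing an extremal metric. Assume that the
Futaki invariant $\Fut_{\Omega}$ vanishes on the $G$-invariant holomorphic vector
fields with zeros. Then $\Omega$ contains a cscK metric invariant under a
maximal compact subgroup of $G$.
\end{lem}

\begin{proof}
By Calabi's theorem \cite{Cal85}, some image of the extremal metric by
$\Aut^0$ is invariant under a given maximal compact subgroup of $G$. Its
extremal field is then $G$-invariant. Up to a non-zero factor, the Futaki
invariant of this field is the variance of the scalar curvature.
\end{proof}

\subsection{Smooth compactifications of symmetric spaces}

\begin{proof}[Proof of Theorem~C]
Let $X=X_{\Delta}$ be the variety constructed for Theorem~B. As it is
K\"ahler-Einstein, its Mabuchi functional is $T$-coercive for a maximal torus
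$T$, see \cite{Li22b}. Let $\pi:Y\to X$ be the functorial resolution, and let
$\partial Y$ be the complement of $G/H$, which is a divisor since $G/H$ is
affine.

Let us check that $\pi$ is of Fano type. Choose a smooth toroidal
compactification $Y'$ dominating $Y$. Its boundary $\partial Y'$ has simple
normal crossings, and $-(K_{Y'}+\partial Y')$ is globally generated \cite{BiB96}.
Let $B$ be the image in $Y$ of one half of a general member of
$|-2(K_{Y'}+\partial Y')|$. Then $K_Y+\partial Y+B\sim_{\Q}0$, and the pair
$(Y,\partial Y+B)$ is log canonical, and klt on $G/H$. There is a $\pi$-ample
divisor $E$ supported on $\partial Y$. After adding a large multiple of the
pull-back of the anticanonical boundary divisor of $X$, we may assume that $E$
is effective with support $\partial Y$. For small $\epsilon>0$, the divisor
$\partial Y+B-\epsilon E$ has the required properties.

The group $\Aut(X)$ acts on $Y$ and has finitely many components, so it fixes an
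ample class $A$. By Theorem~\ref{thm_BJT}, the class $L=-\pi^*K_X+\epsilon A$
contains an extremal metric for small rational $\epsilon>0$. The involution
$\sigma$ preserves $L$, hence $\Fut_L$, and acts by $-1$ on the $G$-invariant
vector fields. We conclude by Lemma~\ref{lem_futaki}.
\end{proof}

Note that $\Aut_G(G/H)$ and $\sigma$ act on $Y$ and preserve the class of $L$.

\subsection{Finite quotients}

The next two lemmas will be used in Section~\ref{sec_actions}.

\begin{lem}
\label{lem_toric}
A projective resolution $\pi:\tilde X\to X$ of a projective variety which is
toric \'etale-locally on $X$ is of Fano type.
\end{lem}

\begin{proof}
A projective toric resolution of an affine toric variety is of Fano type:
subtract from the toric boundary a small multiple of a relatively ample
effective divisor with the same support. So $X$ has finitely many \'etale charts
over each of which there is a suitable divisor $B$.

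Fix a $\pi$-ample divisor $A$. For small rational $\epsilon>0$ and divisible $l$,
the divisor $-l(K_{\tilde X}+B+\epsilon A)$ is relatively base point free over
each chart. Hence the relative base ideal $\mathfrak{b}$ of
$-l(K_{\tilde X}+\epsilon A)$ contains $\mathcal{O}(-lB)$ there, and
$(\tilde X,\mathfrak{b}^{1/l})$ is klt. Twist this divisor by the pull-back of a
sufficiently ample divisor of $X$, and take $1/l$ times a general member of the
resulting linear system. This gives a global boundary.
\end{proof}

\begin{lem}
\label{lem_quotient}
Let a finite group $\Gamma$ act on a projective manifold $W$, freely in
codimension one. Assume that an invariant ample class contains a cscK metric.
Then the Mabuchi functional of the induced class on $W/\Gamma$ is $T$-coercive,
for any maximal torus $T$ of $W/\Gamma$.
\end{lem}

\begin{proof}
The vector fields on $W/\Gamma$ are the invariant vector fields on $W$. Up to
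isogeny, $T$ is therefore a maximal compact torus of the centralizer of $\Gamma$
in the linear part $\mathcal{A}$ of $\Aut^0(W)$.

Let $\mathcal{S}$ be the set of cscK metrics in the class, identified with their
potentials of zero Monge-Amp\`ere energy. It is a single orbit of the reductive
group $\mathcal{A}$ \cite{BB17}. For the Mabuchi distance $d_2$, it is a simply
connected symmetric space of non-positive curvature, whose geodesics are
generated by gradients of Killing potentials. Along such a geodesic, the
distances $d_1$ and $d_2$ are given by the $L^1$ and $L^2$ norms of the Killing
potential. They are thus bi-Lipschitz equivalent on $\mathcal{S}$.

The compact group $K=T\Gamma$ acts by isometries, so it fixes some
$\omega\in\mathcal{S}$. By maximality of $T$, the $K$-invariant Killing potentials
of $\omega$ are those of $T$. Hence $\mathcal{S}^K=T_{\C}\cdot\omega$.

By \cite{BDL17,BDL20}, we have
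$\Mab(\varphi)\geq\epsilon\,d_1(\varphi,\mathcal{S})-c$ for all normalized
potentials of finite energy. Suppose that $\varphi$ is $K$-invariant, and let
$\psi\in\mathcal{S}$. The orbit $K\psi$ has $d_1$-diameter at most
$2d_1(\varphi,\psi)$. Its circumcenter in $\mathcal{S}$ is $K$-invariant, and its
distance to $\varphi$ is at most $c'd_1(\varphi,\psi)$ for a uniform constant
$c'$. Therefore
\[
\Mab(\varphi)\geq(\epsilon/c')\,d_1(\varphi,T_{\C}\cdot\omega)-c.
\]

The quotient map is crepant. So a $T$-invariant potential on $W/\Gamma$ and its
pull-back, which is continuous and $K$-invariant, have the same Mabuchi and $J$
functionals up to bounded terms. Since $J$ and $d_1(\omega,\cdot)$ have the same
growth, the lemma follows.
\end{proof}

\section{Actions of finite groups}
\label{sec_finite}

We prove a stability criterion for fibrations over $\PP^1$, then construct an
invariant pencil which satisfies it. In this section, $Z$ is a smooth projective
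variety of dimension $n\geq2$.

\subsection{Valuative expression of the Mabuchi functional}

Let $L$ be an ample $\Q$-divisor on $Z$, and $V=L^n$. We use the formulation of
divisorial stability \cite{BJ23} due to Dervan-Reboulet and Reboulet-Wu, as
presented in \cite[Sections~2.3 and~2.4]{DD26}.

Consider finitely many divisorial valuations $v_i=c_i\ord_{E_i}$, with $E_i$ on a
smooth birational model of $Z$, and real numbers $s_i$ with minimum $s_-$. We
omit pull-backs from the notation. Put
\[
L_s=L-\sum_i\frac{\max(s-s_i,0)}{c_i}E_i,\qquad x(s)=\frac{\vol(L_s)}{V}.
\]
Let $s_+$ be the supremum of the $s$ for which $L_s$ is big. If some $v_i$ is the
trivial valuation, it is omitted from the sum and $s_+$ is replaced by
$\min(s_+,s_i)$. Integrals in $s$ are over $[s_-,s_+]$, and
$\langle L_s^{n-1}\rangle$ denotes the positive intersection product
\cite{BFJ09}.

Set $S=s_-+\int x\,ds$. The numbers $\xi_i=\partial S/\partial s_i$ are
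non-negative and sum to one. For a non-trivial $v_i$, and for the derivative of
$S$ with respect to $L$ in a direction $D$, one has
\begin{equation}
\label{eq_derivatives}
\xi_i=\frac{n}{c_iV}\int_{s>s_i}\langle L_s^{n-1}\rangle\cdot E_i\,ds,\qquad
\nabla_DS=\frac nV\int\big(\langle L_s^{n-1}\rangle\cdot D-x\,L^{n-1}\cdot D\big)ds.
\end{equation}
By homogeneity, $\nabla_LS=S-\sum\xi_is_i$. Let $A_Z$ be the log discrepancy, and
\[
\mathrm{M}=\sum_i\xi_iA_Z(v_i)+\nabla_{K_Z}S.
\]

Suppose that $\mathrm{M}\geq\epsilon\nabla_LS$ for some $\epsilon>0$ and all such
data. Then $(Z,L)$ is divisorially stable. It is thus uniformly K-stable, $Z$ has
no non-zero holomorphic vector field with zeros, and $c_1(L)$ contains a unique
cscK metric \cite{BJ23,Li22a}.

\begin{lem}
\label{lem_general}
Let $B$ be an effective $\Q$-divisor such that $(Z,B)$ is klt. Let $\alpha>0$ be
such that $(Z,B+\alpha D)$ is log canonical for all effective $D\sim_{\Q}L$. Put
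$\mathrm{J}=s_+-S=\int(1-x)\,ds$. Then
\[
\mathrm{M}\geq\alpha(\mathrm{J}+\nabla_LS)+\nabla_{K_Z+B}S
-\frac{nL^{n-1}\cdot B}{V}\,\mathrm{J}.
\]
\end{lem}

\begin{proof}
As $L_s$ is big for $s<s_+$, we have $A_Z(v_i)-v_i(B)\geq\alpha(s_+-s_i)$. Since
$\sum\xi_i(s_+-s_i)=\mathrm{J}+\nabla_LS$, this gives
\[
\sum\xi_iA_Z(v_i)\geq\alpha(\mathrm{J}+\nabla_LS)+\sum\xi_iv_i(B).
\]

Let $B_s$ be obtained from the pull-back of $B$ by removing the components $E_i$
with $s_i<s$. Let $E$ be a component of $B_s$. The number
$\langle L_s^{n-1}\rangle\cdot E$ is the restricted volume of $L_s$ on $E$
\cite[Theorem~B]{BFJ09}. It is at most $L^{n-1}\cdot E$, because $E$ is not a
component of $L-L_s$. Hence $\langle L_s^{n-1}\rangle\cdot B_s\leq L^{n-1}\cdot B$,
and \eqref{eq_derivatives} yields
\[
\sum\xi_iv_i(B)-\nabla_BS
=\frac nV\int\big(x\,L^{n-1}\cdot B-\langle L_s^{n-1}\rangle\cdot B_s\big)ds
\geq-\frac{nL^{n-1}\cdot B}{V}\,\mathrm{J}.\qedhere
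\]
\end{proof}

\subsection{A criterion for fibrations}

Let $Z\to\PP^1$ be a surjective morphism with connected fibers $F_z$, of class
$F$. Let $B$ be an effective vertical $\Q$-divisor such that $(Z,B)$ is klt, and
let $c\in\Q$ be such that $H=K_Z+B+cF$ is ample. Set
\[
d=F\cdot H^{n-1},\qquad h=\frac{H^n}{nd},\qquad\delta=\frac{B\cdot H^{n-1}}{d},
\qquad\gamma=\min_z\lct(Z,B;F_z).
\]
We consider $L=H+tF$ for rational $t>0$, so that $V=nd(t+h)$.

\begin{prop}
\label{prop_fibration}
Assume that $\gamma<c$ and that
\begin{equation}
\label{eq_condition}
2\gamma-c-\delta+\min\Big(\frac h2,\frac{c-\gamma}{4}\Big)>0.
\end{equation}
Then $(Z,L)$ is divisorially stable for $t$ large.
\end{prop}

We need two lemmas. The first one is a variant of a result of Hattori
\cite{Hat22} on the $\delta$-invariant.

\begin{lem}
\label{lem_alpha}
Let $0<\gamma'<\gamma$. If $t$ is large, then $(Z,B+\frac{\gamma'}{t}D)$ is log
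canonical for all effective $D\sim_{\Q}L$.
\end{lem}

\begin{proof}
Pass to a resolution $Z'$, obtained by modifying finitely many fibers, on which
all fibers have simple normal crossing support. Let $B'$ be the crepant
pull-back of $B$, and let $A$ be very ample on $Z'$. Decompose the pull-back of
$D$ as $D_h+\sum t_zF_z+D_0$. Here $D_h$ is horizontal, $t_z\geq0$, and $D_0$ is
effective, vertical, and contains no full fiber in its support. All bounds below
are independent of $t$ and $D$.

For a component $E$ of a fiber and a point $p\in E$, we have
\[
\mult_pD_h\leq D_h\cdot E\cdot A^{n-2}\leq D_h\cdot F\cdot A^{n-2}
=H\cdot F\cdot A^{n-2}.
\]
In particular, the numbers $D_0\cdot E\cdot A^{n-2}=(H-D_h)\cdot E\cdot A^{n-2}$
are bounded. By Zariski's lemma on a general surface section, the coefficients
of $D_0$ are bounded. Intersecting $D$ with $A^{n-1}$ gives $t_z\leq t+O(1)$.

The coefficients of $B'+\gamma F_z$ are at most one. So for $t$ large, those of
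the vertical part of $B'+\frac{\gamma'}{t}D$ are at most $1-\eta$, where
$\eta=(\gamma-\gamma')/2$. Near $F_z$, this divisor is then bounded above by
\[
(1-\eta)(F_z)_{\mathrm{red}}+\eta\cdot\frac{\gamma'}{\eta t}D_h.
\]
This is a convex combination of two log canonical boundaries, since the second
one has multiplicity at most one everywhere when $t$ is large.
\end{proof}

\begin{lem}
\label{lem_hodge}
Let $s_-<s<s_+$ and $y=\langle L_s^{n-1}\rangle\cdot F/d$. Then $0\leq y\leq1$ and
\[
n\langle L_s^{n-1}\rangle\cdot H-(n-1)\vol(L_s)\geq y^2H^n+\frac2n(1-y)\vol(L_s).
\]
\end{lem}

\begin{proof}
By Fujita approximation \cite{BFJ09}, it is enough to treat in place of $L_s$ an
ample class $N$ on a smooth birational model, with $L-N$ pseudoeffective. Put
\[
a_j=H^j\cdot N^{n-j},\qquad b_j=F\cdot H^j\cdot N^{n-1-j}>0,\qquad r_j=b_j/b_{j+1}.
\]
Since $F\cdot H=F\cdot L$, we have $r_j\leq1$ for $0\leq j\leq n-2$. Moreover
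$y=\prod r_j$, and $r_0\leq r_j$ by the Khovanskii-Teissier inequalities.

Consider the intersection form on divisors defined by $H^j\cdot N^{n-2-j}$. It
has at most one positive eigenvalue. The class $F$ is isotropic, is not in the
kernel, and is orthogonal to $r_jH-N$. Hence $r_jH-N$ has non-positive square:
\[
r_j^2a_{j+2}\leq2r_ja_{j+1}-a_j.
\]

Put $g_j=(n-j)a_{j+1}-(n-1-j)a_j$. With $k=n-1-j$, the last inequality gives
\begin{align*}
g_j-r_j^2g_{j+1}&\geq\big(k+1-2kr_j+(k-1)r_j^2\big)a_{j+1}\\
&=(1-r_j)\big(k+1-(k-1)r_j\big)a_{j+1}\geq2(1-r_j)a_{j+1}.
\end{align*}
As $g_{n-1}=H^n$, we obtain $g_0\geq y^2H^n+2(1-r_0)a_1$. In particular
$g_0\geq0$, that is, $a_1\geq\frac{n-1}{n}a_0$. Finally, $y\geq r_0^{n-1}$ implies
$1-r_0\geq(1-y)/(n-1)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop_fibration}]
Choose $0<\gamma_1<\gamma'<\gamma$ such that \eqref{eq_condition} holds with
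$\gamma_1$ in place of $\gamma$. Take $t$ so large that Lemma~\ref{lem_alpha}
applies and that $V\geq nH^n$.

We have $nL^{n-1}\cdot H=(n-1)V+H^n$. By \eqref{eq_derivatives} and
Lemma~\ref{lem_hodge},
\[
(t+h)\nabla_FS=\int(y-x)\,ds,\qquad(t+h)\nabla_HS\geq h\int q\,ds,
\]
where
\[
q=y^2+2x(1-y)-x=(y-x)^2+x(1-x)=(1-y)^2+(2y-1)(1-x).
\]
In particular $q\geq0$, hence $\nabla_LS\geq t\nabla_FS$.

Apply Lemma~\ref{lem_general} with $\alpha=\gamma'/t$, and put
$\epsilon=(\gamma'-\gamma_1)/t$. Since $L^{n-1}\cdot B=\delta d$, we get
\[
\mathrm{M}-\epsilon\nabla_LS\geq\frac{\gamma_1-\delta}{t+h}\,\mathrm{J}
+\nabla_HS-(c-\gamma_1)\nabla_FS.
\]
Therefore
\[
(t+h)(\mathrm{M}-\epsilon\nabla_LS)\geq
\int\big((2\gamma_1-c-\delta)(1-x)+hq+(c-\gamma_1)(1-y)\big)ds.
\]
If $y\geq3/4$ then $q\geq(1-x)/2$, and if $y\leq3/4$ then $1-y\geq(1-x)/4$. In both
cases the integrand is non-negative, by the choice of $\gamma_1$.
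\end{proof}

\subsection{Proof of Theorem~D}

\mbox{}

\textbf{Step 1: the pencil.}
Let $A$ be the pull-back of a very ample line bundle on $Z_0/\Gamma$. It is ample,
and generated by a space $\mathcal{V}$ of invariant sections. Let $e$ bound the
vanishing orders of the non-zero elements of $\mathcal{V}$ at all points. Choose
$k\geq e(n+1)$ such that $H_0=K_{Z_0}+2kA$ is ample. Let $f$ and $g$ be general
homogeneous polynomials in the elements of $\mathcal{V}$, of degrees $k+1$ and
$k$. By Bertini's theorem, their divisors are smooth and transverse. We consider
the invariant rational function $\varphi=f^k/g^{k+1}$.

We claim that outside $\{fg=0\}$, the level sets of $\varphi$ have multiplicity at
most $e(n+1)$. Fix $g$ and a point $p$ with $g(p)\neq0$. Take non-zero
$u,w\in\mathcal{V}$ with $u(p)=0$ and $w(p)\neq0$. The sections $u^iw^{k+1-i}$, for
$0\leq i\leq n+1$, have independent jets of order $e(n+1)$ at $p$. If the claim
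fails at $p$, the jet of $f$ is proportional to that of a branch of
$g^{(k+1)/k}$. This is a condition of codimension at least $n+1$ on $f$, so a
general $f$ satisfies it nowhere.

\textbf{Step 2: the model.}
Blow up $\{f=g=0\}$ and call $D_*$ the exceptional divisor. Let $D_0$ and
$D_{\infty}$ be the strict transforms of $\{f=0\}$ and $\{g=0\}$. For
$j=1,\ldots,k$, blow up $D_{j-1}\cap D_*$ and call $D_j$ the exceptional divisor,
keeping the same names for strict transforms. This defines an equivariant
morphism $\pi:Z\to Z_0$.

Transversally to $\{f=g=0\}$, it is the toric modification of the $(f,g)$-plane
with rays $(j+1,j)$ for $D_j$, $(1,1)$ for $D_*$, and $(0,1)$ for $D_{\infty}$.
Hence $\varphi$ defines a morphism $Z\to\PP^1$, with simple normal crossing
fibers
\[
F_0=\sum_{j<k}(k-j)D_j,\qquad F_{\infty}=D_*+(k+1)D_{\infty}.
\]
Each fiber of $\pi|_{D_k}$ maps isomorphically onto $\PP^1$. So $\varphi$ has
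connected fibers, and is smooth along $D_k$ over $\C^*$. By Step~1,
$\lct(Z;F_z)\geq1/k$ for $z\in\C^*$.

Set $c=\frac{2}{k+1}$ and $B_0=(1-c)D_*$. We have
\[
K_Z=\pi^*K_{Z_0}+\sum_j2jD_j+D_*,\qquad k\pi^*A\sim\sum_jjD_j+D_*+D_{\infty}.
\]
It follows that
\[
K_Z+B_0+cF\sim_{\Q}\pi^*H_0,\qquad\min_z\lct(Z,B_0;F_z)=\frac{1}{k+1}=\frac c2.
\]

\textbf{Step 3: the polarization.}
The intersection matrix of the exceptional curves of the transverse surface is
negative definite. So some rational combination of $D_1,\ldots,D_{k-1},D_*$ has
degree one on the fibers of $\pi$ in each of these divisors. Adding a large
multiple of $F_0+F_{\infty}$, we obtain a vertical, effective and $\pi$-ample
divisor $B_1$.

Take $B=B_0+\epsilon B_1$ for a small rational $\epsilon>0$. Then $(Z,B)$ is klt
and $H\sim_{\Q}\pi^*H_0+\epsilon B_1$ is ample. As $\epsilon\to0$, the number
$\gamma$ tends to $c/2$, and $\delta$ tends to $0$ because $B_0$ is exceptional.
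Furthermore $h$ tends to the positive number
$H_0^n/(nk(k+1)A\cdot H_0^{n-1})$. Thus Proposition~\ref{prop_fibration} applies
for $\epsilon$ small. The class $L$ is $\Gamma$-invariant, and so is its cscK
metric by uniqueness. \qed

\section{Actions of reductive groups}
\label{sec_actions}

We finally prove Theorem~A. We write $X$ birationally as a finite quotient of a
product of cscK manifolds, resolve this quotient, and correct its Futaki
invariant.

\subsection{Reduction to a finite structure group}

Let $H$ be the general stabilizer and $\mathcal{G}=N_G(H)/H$. Thus
$\mathcal{G}=G$ if $H$ is trivial, and $\mathcal{G}$ is diagonalizable if $H$ is
symmetric. Let $\fz\subset\mathrm{Lie}(\mathcal{G})$ be the image of the center of
$\mathfrak{g}$. Let $\K=\C(X)^G$. If $\K=\C$, then $X$ has a dense orbit and
Theorem~A follows from Theorem~C, so we assume that $\K\neq\C$.

\begin{lem}
\label{lem_reduction}
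There is a finite subgroup $\Gamma\subset\mathcal{G}$ with
$\mathrm{Lie}(\mathcal{G})^{\Gamma}=\fz$, and a variety $Z$ with a faithful action
of $\Gamma$, such that $X$ is $G$-equivariantly birational to
$(G/H\times Z)/\Gamma$.
\end{lem}

\begin{proof}
The generic fiber of a rational quotient of $X$ by $G$ is the twist of $G/H$ by a
$\mathcal{G}$-torsor $\mathcal{P}$ over $\K$, namely its locus of $H$-fixed points.
We need a reduction of $\mathcal{P}$ to a $\Gamma$-torsor which is the spectrum of
a field. This field will be $\C(Z)$.

If $\mathcal{G}$ is diagonalizable, it is the product of a torus and a finite
group. By Hilbert's Theorem~90, $\mathcal{P}$ reduces to the finite factor, and we
take a connected component of this reduction.

Assume now that $\mathcal{G}=G$. We follow \cite{CGR06}, with an additional
irreducibility argument. The field $\K$ is Hilbertian \cite[Chapter~13]{FJ08}.
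So an irreducible finite \'etale cover of a $\K$-rational variety has an
irreducible fiber over some $\K$-point.

Let $T_G$ be a maximal torus of $G$, with normalizer $N_G$ and Weyl group $W_G$.
The quotient $\mathcal{P}/N_G$ is the variety of maximal tori of the twisted form
of $G$, which is $\K$-rational \cite[7.9]{BS68}. Applying the above to
$\mathcal{P}/T_G\to\mathcal{P}/N_G$, we obtain an $N_G$-torsor
$\mathcal{N}\subset\mathcal{P}$ such that $\mathcal{N}/T_G$ is the spectrum of a
field $\K'$. In particular $\mathcal{N}$ is irreducible. The twist $T'$ of $T_G$
by $\mathcal{N}$ splits over $\K'$, so $|W_G|$ annihilates $H^1(\K,T')$.

Write $T_G[k]$ for the $k$-torsion subgroup. By \cite{Tit66}, there is a finite
subgroup $\Gamma_2\subset N_G$ surjecting onto $W_G$, with
$\Gamma_2\cap T_G=T_G[2]$. Set $k=4|W_G|$ and $\Gamma=\Gamma_2T_G[k]$. No root is
trivial on $T_G[k]$, so $\mathfrak{g}^{\Gamma}$ is the center of $\mathfrak{g}$.

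The quotient $\mathcal{N}/\Gamma_2$ is a torsor under $T'/T'[2]\simeq T'$, and
$\mathcal{N}/\Gamma$ is its image under multiplication by $k/2$. Hence
$\mathcal{N}/\Gamma$ is a trivial torsor, which we identify with $T'$. The norm map
$\mathcal{R}=\mathrm{Res}_{\K'/\K}(T'_{\K'})\to T'$ is surjective, its kernel is a
torus, and $\mathcal{R}$ is $\K$-rational. So $\mathcal{N}\times_{T'}\mathcal{R}$
is an irreducible finite \'etale cover of $\mathcal{R}$. An irreducible fiber over
a $\K$-point is the required $\Gamma$-torsor.
\end{proof}

\subsection{Proof of Theorem~A}

\mbox{}

\textbf{Step 1: extremal metrics.}
Let $Y$ be the compactification of $G/H$ given by Theorem~C. If $H$ is trivial, we
regard $G$ as a symmetric space under $G\times G$. In both cases
$G\times\mathcal{G}$ acts on $Y$ and preserves the polarization class.

By \cite{RY00}, we may assume that $Z$ is smooth and projective, and that all
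stabilizers in $\Gamma$ are abelian. This property is preserved by equivariant
blow-ups. By Theorem~D, or by uniformization if $Z$ is a curve, we may further
assume that an invariant ample class on $Z$ contains a cscK metric.

If $\Gamma$ is trivial, then $Y\times Z$ is the required model. Otherwise $\Gamma$
acts faithfully on both factors, hence freely in codimension one on $Y\times Z$.
Put $X_0=(Y\times Z)/\Gamma$. Let $T$ be a maximal torus of $X_0$ containing the
compact torus defined by $\fz$, and let $\omega_0$ be a $T$-invariant K\"ahler form
in the induced class. By Lemma~\ref{lem_quotient}, its Mabuchi functional is
$T$-coercive.

Since the stabilizers are abelian, $X_0$ is \'etale-locally toric. So is its
functorial resolution $X_1\to X_0$, because the torus actions lift. By
Lemma~\ref{lem_toric} and Theorem~\ref{thm_BJT}, the class $\Omega_0+\epsilon A$
contains an extremal metric for small $\epsilon>0$. Here $\Omega_0$ is the
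pull-back of $[\omega_0]$, and $A$ is any ample class on $X_1$.

A $G$-invariant vector field with zeros on a resolution of $X_0$ descends to
$X_0$, and lifts to a $G\times\Gamma$-invariant field with zeros on $Y\times Z$. By
Lemma~\ref{lem_reduction}, it is the sum of an element of $\fz$ and of a
$\Gamma$-invariant field with zeros on $Z$. The latter vanishes, unless $Z=\PP^1$
and $\Gamma$ is cyclic.

Let us settle this special case. If $H$ is trivial and $\Gamma$ is cyclic, then
$\mathfrak{g}^{\Gamma}$ contains a Cartan subalgebra, so $G$ is a torus. Thus
$G/H$ is in any case a symmetric space under $G$. Choose a coordinate $z$ on
$\PP^1$ in which $\Gamma$ acts by rotations. The involution
$(\sigma,z\mapsto1/z)$ of $Y\times Z$ inverts the elements of $\Gamma$, so it acts
on $X_0$ and on $X_1$. It acts by $-1$ on $\fz\oplus\C z\partial_z$. We choose $A$
invariant and conclude by Lemma~\ref{lem_futaki}.

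In all other cases, $T$ acts trivially on $Z/\Gamma$, and it remains to make the
Futaki invariant vanish on $\fz$. There is nothing to do if $\fz=0$.

\textbf{Step 2: further blow-ups.}
Let $\Phi_1,\ldots,\Phi_l$ be the components of the fixed locus of $\fz$ in $Y$.
Let $\lambda_1,\ldots,\lambda_l$ be their images under the moment map, normalized
to have mean zero. The moment polytope is the convex hull of the $\lambda_i$,
and it contains the origin in its interior.

Over a general point of $Z/\Gamma$, the fiber of $X_0$ is a copy of $Y$ contained
in the smooth locus. Choose $l$ distinct such fibers, and let $B_i\subset X_1$ be
the copy of $\Phi_i$ in the $i$-th one. It is smooth, invariant under $G$ and $T$,
and of codimension $q_i+1\geq2$. Let $X_2$ be the blow-up of $X_1$ along the $B_i$,
with exceptional divisors $E_i$. The resolution $X_2\to X_0$ is still
\'etale-locally toric. Consider the classes
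\[
\Omega=\Omega_0+\epsilon A-\sum_i\eta_iE_i.
\]

Let $\omega_A$ be a $T$-invariant K\"ahler form on $X_1$ in the class $A$. There
are $T$-invariant forms $\vartheta_i\in c_1(E_i)$ with disjoint supports, and
$\eta_0>0$, such that $\omega_0-\eta_0\vartheta_i$ is semipositive on $X_2$ and
positive near $E_i$. For small positive $\epsilon$ and $\eta_i$, the form
$\omega_0+\epsilon\omega_A-\sum\eta_i\vartheta_i$ is then K\"ahler, and bounded
below by $(1-\max\eta_i/\eta_0)\omega_0$. By Theorem~\ref{thm_BJT}, $\Omega$
contains an extremal metric as soon as $\epsilon$ and all the $\eta_i$ are small
and positive.

\textbf{Step 3: vanishing of the Futaki invariant.}
Let $n=\dim X$. Up to a universal factor, the Futaki invariant on $\fz$ is given
by equivariant intersection numbers:
\[
\Fut_{\Omega}=K_{X_2}\cdot\Omega^n
-\frac{n}{n+1}\,\frac{K_{X_2}\cdot\Omega^{n-1}}{\Omega^n}\,\Omega^{n+1}.
\]
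Our normalization of the moment map gives $\Omega_0^{n+1}=0$. By the projection
formula, $\Fut_{\Omega_0}$ is proportional to the Futaki invariant of $Y\times Z$,
so it is zero.

We have $K_{X_2}=K_{X_1}+\sum q_iE_i$. The push-forward of $E_i\cdot(-E_i)^j$
vanishes for $j<q_i$, and equals $B_i$ for $j=q_i$. Since $\fz$ fixes $B_i$
pointwise, the equivariant number $B_i\cdot\Omega_0^{\dim B_i+1}$ is a positive
multiple of $\lambda_i$. Expanding, we find constants $c_i>0$ such that
\[
\Fut_{\Omega}=\sum_ic_i\eta_i^{q_i}\lambda_i
+O\Big(\epsilon+\sum_i\eta_i^{q_i+1}\Big).
\]

The linear map $\ell(s)=\sum c_is_i\lambda_i$, from $\mathbb{R}^l$ to the target of
the moment map, is surjective. Its kernel contains a vector $s^0$ with positive
entries. Let $u$ range over a closed ball centered at the origin in a complement
of this kernel, so small that $s^0+u$ has positive entries. Take
\[
\eta_i^{q_i}=r(s^0_i+u_i),\qquad\epsilon=r^2.
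\]
As $r\to0$, the continuous map $u\mapsto\Fut_{\Omega}/r$ converges uniformly to
the isomorphism $u\mapsto\ell(u)$. By a degree argument, it has a zero for every
small $r>0$. By Step~2 and Lemma~\ref{lem_futaki}, the corresponding class on the
$G$-model $X_2$ contains the required cscK metric. \qed

\end{document}
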